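\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\idd}{i\partial\overline{\partial}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title[Le Potier type vanishing and (dual) Nakano semi-positivity]
{Le Potier type vanishing, (dual) Nakano semi-positivity and singular Hermitian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demailly's vanishing theorem for an $m$-positive vector bundle of rank $r>m$ on an $n$-fold holds in degrees $q>n-m$. For Nakano semi-positive metrics we enlarge this range to $q>\min\{n,r\}-m$, which interpolates between the ranges of Nakano and Le Potier. The result holds on weakly pseudoconvex manifolds, with singular Nakano semi-positive coefficients of any rank, and it has a dual version. The rank bound is optimal for the positivity of the curvature operator. We also show that the $L^2$-type Dolbeault lemma fails for singular dual Nakano semi-positive metrics.
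\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In what follows $X$ is a connected complex manifold of dimension $n$, and $(F,h_F)$ is a holomorphic vector bundle of rank $r$ with a smooth Hermitian metric. The notion of $m$-positivity, $1\le m\le\min\{n,r\}$, leads from Griffiths positivity ($m=1$) to Nakano positivity. For compact $X$ and $m$-positive $F$, three classical theorems give $H^q(X,K_X\otimes F)=0$:
\begin{align*}
&\text{for } q>0 \text{ if } m=r &&\text{(Nakano \cite{Nak})},\\
&\text{for } q>r-1 &&\text{(Le Potier \cite{LP})},\\
&\text{for } q>n-m &&\text{(Demailly \cite{Dem82})}.
\end{align*}

The first and the third come from positivity of the curvature operator. They therefore give $L^2$-estimates and persist under singular twists. Huang \cite{Hua} twisted them by multiplier ideal sheaves. Watanabe \cite{Wat} twisted them, on weakly pseudoconvex manifolds, by the $L^2$-subsheaf $\mathscr{E}(h)$ of a singular Nakano semi-positive metric, and proved dual statements for $(p,n)$-forms. These results are stated in the range $m\geq\min\{n-q+1,r\}$. Once $r>m$, this range contains only the top $m$ degrees, however small $r$ is. Le Potier's range is independent of $n$, but his proof passes to $\mathbb{P}(F)$ and uses the Akizuki-Nakano theorem. That theorem does not allow Nakano semi-positive coefficients, and the proof makes no use of $m$.

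In this paper we show that the three ranges merge into $q>\min\{n,r\}-m$ when $h_F$ is Nakano semi-positive. To include $k$-positive line bundles, we call $h_F$ \emph{$(k,m)$-positive} at a point if it is $m$-positive along some subspace of dimension $n-k+1$ of the tangent space (Definition \ref{km}). Thus $(1,m)$-positive means $m$-positive. We put
\[
q_0:=\min\{n-m+1,\ r-m+k\}.
\]

\begin{theorem}\label{A}
Let $X$ be a weakly pseudoconvex manifold carrying a positive line bundle, and let $E$ be a holomorphic vector bundle with an $L^2$-type Nakano semi-positive singular Hermitian metric $h$. If $h_F$ is Nakano semi-positive and $(k,m)$-positive on $X$, then
\[
H^q(X,K_X\otimes F\otimes\mathscr{E}(h))=0\qquad\text{for } q\geq q_0.
\]
\end{theorem}

For $k=1$ the line bundle $\det F$ is positive, so any weakly pseudoconvex $X$ is allowed. The rank of $E$ does not enter the bound. By the Demailly-Skoda theorem we get a version of Griffiths' vanishing theorem in which only the determinant needs to have strict positivity.

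\begin{corollary}\label{B}
Let $X$ and $(E,h)$ be as in Theorem \ref{A}. Let $(G,h_G)$ be a smooth Griffiths semi-positive vector bundle of rank $r$ such that $\det h_G$ is $k$-positive. Then
\[
H^q(X,K_X\otimes G\otimes\det G\otimes\mathscr{E}(h))=0\qquad\text{for } q\geq r+k-1.
\]
\end{corollary}

For $(p,n)$-forms we obtain the following Bogomolov-Sommese type statement.

\begin{theorem}\label{C}
Let $X$ be a compact K\"ahler manifold, and let $E$ be a holomorphic vector bundle with a dual Nakano semi-positive singular Hermitian metric $h$. If $h_F$ is dual Nakano semi-positive on $X$ and dual $(k,m)$-positive at one point, then
\[
H^n(X,\Omega^p_X\otimes F\otimes E)=0\qquad\text{for } p\geq q_0.
\]
\end{theorem}

In contrast with \cite[Theorem 6.4]{Wat}, no bound on the Lelong numbers of $\det h$ is assumed.

The proofs rest on the observation that, for a semi-positive curvature tensor, the kernel of the curvature operator is a space of linear syzygies. Green's linear syzygy theorem \cite{Gre} then handles $m=1$, and a projection reduces the general case to this one. The resulting rank bound is the best that positivity of the operator can give.

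\begin{theorem}\label{D}
Let $q,m\geq1$ and $n=q(qm+1)$. On a small ball in $\mathbb{C}^n$ there is a smooth Nakano semi-positive and $m$-positive vector bundle of rank $q+m$ whose curvature operator on $(n,q)$-forms has a non-zero kernel at every point, for every Hermitian metric $\omega$.
\end{theorem}

For $q=1$ or $m=1$, the vanishing itself fails in rank $q+m$ (Remark \ref{ex}).

We next explain why Theorem \ref{C} is not proved through an $L^2$-resolution. Let $\mathscr{L}^{p,\ast}_{E,h}$ be the complex of sheaves of $E$-valued forms $u$ such that $u$ and $\dbar u$ are locally $L^2$ for $h$. By \cite[Theorem 5.3]{Wat}, the complex attached to $h\otimes\det h$ is exact in positive degrees whenever $h$ is Griffiths semi-positive. The full determinant is needed here, even for dual Nakano semi-positive $h$.

\begin{theorem}\label{E}
Let $1\le q\le\min\{n-2,r-1\}$ and $0\le t<1$. The trivial bundle $E$ of rank $r$ on $\mathbb{C}^n$ has a dual Nakano semi-positive singular Hermitian metric $h$ such that, for every $p$, the complex $\mathscr{L}^{p,\ast}_{E,\,h(\det h)^t}$ is not exact in degree $q$ at the origin.
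\end{theorem}

Our results fall short of a full interpolation between the three classical theorems. We do not know whether $H^q(X,K_X\otimes F)$ vanishes for $q>r-m$ when $F$ is $m$-positive but not Nakano semi-positive. On compact manifolds, the first case left open is $n=4$, $r=3$, $m=q=2$.

\section{Smooth Hermitian metrics and positivity}

In this section we determine the kernel of the curvature operator and bound the degrees in which it can be non-zero.

\subsection{The curvature operator}

Let $\omega$ be a Hermitian metric on $X$. Choose coordinates and a frame $(e_\lambda)$ of $F$ that are orthonormal at a point $x$, and write
\[
i\Theta_{F}=i\sum c_{jl\lambda\mu}\,dz_j\wedge d\overline{z}_l\otimes e_\lambda^*\otimes e_\mu,\qquad
\theta_F(v)=\sum c_{jl\lambda\mu}v_{j\lambda}\overline{v}_{l\mu}
\]
for $v\in T_{X,x}\otimes F_x$. The metric $h_F$ is \emph{Nakano semi-positive} if $\theta_F\geq0$, and \emph{dual Nakano semi-positive} if $-\theta_{F^*}\geq0$. The rank of $v$ is its rank as a linear map $T^*_{X,x}\to F_x$.

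\begin{definition}\label{km}
Let $1\le k\le n$ and $1\le m\le\min\{n-k+1,r\}$. We say that $h_F$ is \emph{$(k,m)$-positive} at $x$ if there is a subspace $S\subset T_{X,x}$ of dimension $n-k+1$ such that $\theta_F(v)>0$ for every non-zero $v\in S\otimes F_x$ of rank at most $m$. We define \emph{dual $(k,m)$-positivity} in the same way, using $-\theta_{F^*}$.
\end{definition}

A related two-parameter notion was studied by Q.-L. Yang \cite{Yan}. A semi-positive line bundle is $(k,1)$-positive exactly when it is $k$-positive, that is, when its curvature has at least $n-k+1$ positive eigenvalues.

Let $T$ and $W$ be finite-dimensional complex vector spaces. For a subspace $\cN\subset T\otimes W$ and $q\geq1$, we set
\[
\cN_q:=\{u\in\Lambda^qT\otimes W\mid \alpha\lrcorner\,u\in\cN\ \text{ for all }\alpha\in\Lambda^{q-1}T^*\}.
\]
Given a basis of $T$ and a multi-index $I$ of length $q-1$, we write $u_I\in T\otimes W$ for the contraction of $u$ with the corresponding basis element of $\Lambda^{q-1}T^*$.

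The metric $\omega$ identifies $\Lambda^{n,q}T^*_X\otimes F$ with $K_X\otimes\Lambda^qT_X\otimes F$. By \cite[Chapter VII, (7.1)]{Dem}, the operator $A^{n,q}_F=[i\Theta_F,\Lambda_\omega]$ satisfies
\begin{equation}\label{curv}
\langle A^{n,q}_Fu,u\rangle=\sum_{|I|=q-1}\theta_F(u_I).
\end{equation}
Suppose that $\theta_F\geq0$, and let $\cN$ be its kernel, which is a linear subspace. Then \eqref{curv} shows that
\begin{equation}\label{ker}
A^{n,q}_F\geq0\qquad\text{and}\qquad\ker A^{n,q}_F\cong\cN_q.
\end{equation}

\subsection{Linear syzygies}

The next lemma is a form of Green's theorem \cite{Gre}. We include a proof for the reader's convenience.

\begin{lemma}\label{green}
If $\cN\subset T\otimes W$ contains no tensor of rank one, then $\cN_q=0$ for $q\geq\dim W$.
\end{lemma}

\begin{proof}
Put $B=(T\otimes W)/\cN$. Then $\cN_q$ is the kernel of the natural map $\Lambda^qT\otimes W\to\Lambda^{q-1}T\otimes B$. So we have to show that its transpose
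\[
\delta:B^*\otimes\Lambda^{q-1}T^*\longrightarrow W^*\otimes\Lambda^qT^*
\]
is surjective.

Let $P$ be the projective space of lines in $W$. The inclusion $B^*\subset T^*\otimes W^*$ gives a bundle map
\[
\mathcal{G}:=B^*\otimes\cO_P(-1)\longrightarrow T^*\otimes\cO_P.
\]
Its transpose at $[w]$ sends $\tau\in T$ to the class of $\tau\otimes w$, and is injective by assumption. Hence the map is surjective. Let $\mathcal{K}$ be its kernel.

Set $\mathcal{C}_j=S^j\mathcal{G}\otimes\Lambda^{q-j}T^*$ for $0\le j\le q$, and $\mathcal{C}_{q+1}=S^q\mathcal{K}$. The Koszul complex
\[
0\longrightarrow\mathcal{C}_{q+1}\longrightarrow\mathcal{C}_q\longrightarrow\cdots\longrightarrow\mathcal{C}_1\longrightarrow\mathcal{C}_0\longrightarrow0
\]
is exact. Indeed, after a local splitting $\mathcal{G}=\mathcal{K}\oplus T^*$, this is the exactness of the polynomial de Rham complex in each positive degree.

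For $2\le j\le q$ the bundle $\mathcal{C}_j(1)$ is a sum of copies of $\cO_P(1-j)$, so $H^{j-1}(P,\mathcal{C}_j(1))=0$. The same holds for $j=q+1$, because $q>\dim P$. Therefore $H^0(P,\mathcal{C}_1(1))\to H^0(P,\mathcal{C}_0(1))$ is surjective. This map is $\delta$.
\end{proof}

\begin{proposition}\label{lin}
Let $\dim T=n$ and $\dim W=r$, and let $k,m$ be as in Definition \ref{km}. Let $\cN\subset T\otimes W$ and $S\subset T$ be subspaces with $\dim S=n-k+1$. If $\cN\cap(S\otimes W)$ contains no non-zero tensor of rank at most $m$, then $\cN_q=0$ for $q\geq q_0$.
\end{proposition}

\begin{proof}
Suppose that $0\ne u\in\cN_q$ with $q\geq q_0$. Put $n'=n-k+1$ and $\cN'=\cN\cap(S\otimes W)$.

First, we pass from $T$ to $S$. Choose $j\geq0$ maximal such that
\[
u':=\xi_1\lrcorner\cdots\xi_j\lrcorner\,u\neq0
\]
for some $\xi_1,\dots,\xi_j$ in the annihilator $S^\perp\subset T^*$. Then $j\le k-1$, and so
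\[
q':=q-j\geq\min\{n',r\}-m+1\geq1.
\]
By maximality, $u'$ is killed by contraction with $S^\perp$. Hence $u'\in\Lambda^{q'}S\otimes W$. Contractions of $u'$ are contractions of $u$, so $u'\in\cN'_{q'}$.

Assume that $q'\geq n'-m+1$. Take a basis of $S$ and a multi-index $I$ with $u'_I\neq0$. The tensor $u'_I\in\cN'$ involves only the $n'-q'+1\le m$ basis vectors outside $I$. It has rank at most $m$, a contradiction.

Assume now that $q'\geq r-m+1$. Since $m-1<r$, there is a subspace $W'\subset W$ of dimension $m-1$ such that $u'$ has non-zero image $\overline{u}$ in $\Lambda^{q'}S\otimes(W/W')$. Let $\overline{\cN}$ be the image of $\cN'$ in $S\otimes(W/W')$. Then $\overline{u}\in\overline{\cN}_{q'}$ and $q'\geq\dim W/W'$. By Lemma \ref{green}, the space $\overline{\cN}$ contains a tensor $\tau\otimes\overline{w}\neq0$. A lift of it to $\cN'$ lies in $S\otimes(W'+\mathbb{C}w)$, where $w$ lifts $\overline{w}$. This lift is non-zero and has rank at most $m$, which is again a contradiction.
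\end{proof}

Combining this with \eqref{ker} gives the following improvement of \cite[Chapter VII, Lemma 7.2]{Dem} for semi-positive curvature.

\begin{theorem}\label{op}
If $h_F$ is Nakano semi-positive and $(k,m)$-positive at $x$, then $A^{n,q}_F>0$ at $x$ for every $\omega$ and every $q\geq q_0$.
\end{theorem}

\section{Singular Hermitian metrics}

In this section we fix the definitions and recall the facts that we use.

A \emph{singular Hermitian metric} $h$ on $E$ is a measurable field of Hermitian forms that is finite and positive definite almost everywhere. The sheaf $\mathscr{E}(h)$ consists of the holomorphic germs $s$ with $|s|^2_h$ locally integrable. The metric $h$ is \emph{Griffiths semi-positive} if $|u|_{h^*}$ is plurisubharmonic for all local holomorphic sections $u$ of $E^*$. In that case $h^*$ is locally bounded, so $h$ locally dominates a smooth metric.

\begin{definition}[{\cite[Definition 3.9]{Wat}; cf. \cite{DNWZ,Ina}}]\label{L2}
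A Griffiths semi-positive $h$ is \emph{$L^2$-type Nakano semi-positive} if the following holds. Let $U\subset X$ be a Stein open set with a K\"ahler metric $\omega$. Let $q\geq1$, and let $(F,h_F)$ be a smooth Hermitian holomorphic vector bundle on $U$ with $A^{n,s}_F>0$ for all $s\geq q$. Then every $\dbar$-closed $f\in L^2_{n,q}(U,F\otimes E)$ can be written as $f=\dbar u$ with
\begin{equation}\label{est}
\int_U|u|^2_{h_F\otimes h}\,dV_\omega\le\int_U\langle(A^{n,q}_F\otimes\mathrm{id}_E)^{-1}f,f\rangle_{h_F\otimes h}\,dV_\omega,
\end{equation}
provided that the right-hand side is finite.
\end{definition}

\begin{definition}[{\cite{Rau}, \cite[Definition 3.7]{Wat}}]
The metric $h$ is \emph{dual Nakano semi-positive} if
\[
\idd\sum_{j,l}(u_j,u_l)_{h^*}\,\widehat{dz_j\wedge d\overline{z}_l}\geq0
\]
as a current, for all local holomorphic sections $u_1,\dots,u_n$ of $E^*$. Here the hat denotes the monomial form whose product with $i\,dz_j\wedge d\overline{z}_l$ is the Euclidean volume form.
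\end{definition}

\begin{proposition}\label{facts}
The following statements hold.
\begin{itemize}
\item[$(a)$] \cite[Theorem 5.3(b)]{Wat} If $h$ is $L^2$-type Nakano semi-positive, then $\mathscr{L}^{n,\ast}_{F\otimes E,h_F\otimes h}$ is a fine resolution of $K_X\otimes F\otimes\mathscr{E}(h)$.
\item[$(b)$] \cite[Proposition 3.13(b)]{Wat} If $h$ is dual Nakano semi-positive, then $h^*$ is locally the almost everywhere decreasing limit of smooth Nakano semi-negative metrics.
\item[$(c)$] \cite[Lemme 6.9]{Dem82} If two forms with $L^2_{\mathrm{loc}}$ coefficients satisfy $\dbar u=f$ outside a nowhere dense analytic set, then they do so everywhere.
\end{itemize}
\end{proposition}

\section{Failure of the $L^2$-type Dolbeault lemma}

In this section we prove Theorem \ref{E}. The obstruction is the Bochner-Martinelli class.

\begin{proof}[Proof of Theorem \ref{E}]
Put $N=q+2$. We first treat the case $n=N$, $r=N-1$, $p=0$.

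Choose an integer $d$ with $d(1-t)\geq2N$, and let $s=(z_1^d,\dots,z_N^d)$. Define
\[
g:\cO^{\oplus N}\longrightarrow E=\cO^{\oplus(N-1)},\qquad g(a)=(s_Na_j-s_ja_N)_{1\le j<N}.
\]
Let $h$ be given by $|u|_{h^*}=|{}^tg\,u|$. As $h^*$ is the pull-back of a flat metric by a holomorphic map, $h$ is dual Nakano semi-positive. The maximal minors of $g$ are $\pm s_N^{N-2}s_j$, so
\[
\det h^*=|s_N|^{2(N-2)}|s|^2.
\]

On $\mathbb{C}^N\setminus\{0\}$, let $Q=\cO^{\oplus N}/\cO s$ be the quotient bundle with its smooth quotient metric. On $\{z_N\neq0\}$ the map $g$ induces an isometry $Q\to(E,h)$. Write $td(N-2)=b+\varepsilon$ with $b\in\mathbb{Z}_{\geq0}$ and $0\le\varepsilon<1$, and put $g'=z_N^{b}g$. Then
\begin{equation}\label{norm}
|g'v|^2_{h(\det h)^t}=|v|^2_Q\,|z_N|^{-2\varepsilon}|s|^{-2t}.
\end{equation}

Let $\iota$ be contraction with $\sum\overline{z}_j\,\partial/\partial\overline{z}_j$. Write $d\overline{z}=d\overline{z}_1\wedge\dots\wedge d\overline{z}_N$, and let $d\overline{z}_{\widehat{j}}$ be this form with the $j$-th factor omitted. Set
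\[
\beta=|z|^{-2N}\iota(d\overline{z}),\qquad
\gamma_j=\frac{(-1)^{j-1}}{N-1}\,|z|^{2-2N}\iota(d\overline{z}_{\widehat{j}}).
\]
The Bochner-Martinelli form $\beta$ is $\dbar$-closed. It is not $\dbar$-exact on any punctured ball about $0$, since $\beta\wedge dz_1\wedge\dots\wedge dz_N$ has non-zero integral over spheres. Moreover
\[
\dbar\gamma_j=(-1)^{j-1}|z|^{-2N}\iota\bigl(\dbar|z|^2\wedge d\overline{z}_{\widehat{j}}\bigr)=z_j\beta.
\]
Hence the $\cO^{\oplus N}$-valued $(0,q)$-form $\gamma=(z_j^{d-1}\gamma_j)_j$ satisfies $\dbar\gamma=s\beta$ and $|\gamma|=O(|z|^{d+2-2N})$.

Put $f=g'\gamma$. It is of class $C^1$ on $\mathbb{C}^N$, and it is $\dbar$-closed because $g(s)=0$. By the choice of $d$, the function $|\gamma|\,|s|^{-t}$ is locally bounded. So \eqref{norm} shows that $f$ is a section of $\mathscr{L}^{0,q}_{E,\,h(\det h)^t}$.

Suppose that $f=\dbar u$ on a ball $B$ about $0$, where $u$ is locally $L^2$ for $h(\det h)^t$. By \eqref{norm}, the $Q$-valued form $v=(g')^{-1}u$ is locally $L^2$ on $B\setminus\{0\}$. Outside $\{z_N=0\}$, the form $\dbar v$ equals the image of $\gamma$ in $Q$. By Proposition \ref{facts}$(c)$ this holds on all of $B\setminus\{0\}$. Thus $\gamma$ defines the zero class in $H^q(B\setminus\{0\},Q)$. But the connecting map of
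\[
0\longrightarrow\cO\xrightarrow{\ s\ }\cO^{\oplus N}\longrightarrow Q\longrightarrow0
\]
sends this class to $[\beta]\neq0$. This is a contradiction.

For larger $r$ we add a flat direct summand. For larger $n$ we pull back by the projection $\mathbb{C}^n\to\mathbb{C}^N$. The same argument would make $\beta$ exact on $(B\setminus\{0\})\times B'$ for some ball $B'$, and hence on a slice. Finally, $\mathscr{L}^{p,\ast}$ is a direct sum of copies of $\mathscr{L}^{0,\ast}$.
\end{proof}

\section{Proofs of the vanishing theorems}

Given Theorem \ref{op}, the passage from estimates to vanishing follows the method of \cite{Ina} and \cite[\S4, \S6]{Wat}.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\omega$ be a K\"ahler metric and $\psi$ a smooth plurisubharmonic function with relatively compact sublevel sets $X_c=\{\psi<c\}$. By Proposition \ref{facts}$(a)$, it suffices to solve $\dbar u=f$ with $u$ locally $L^2$ for $h_F\otimes h$, where $f$ is a $\dbar$-closed global section of $\mathscr{L}^{n,q}_{F\otimes E,h_F\otimes h}$.

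By Theorem \ref{op} we have $A^{n,s}_F>0$ for all $s\geq q$. Replace $h_F$ by $h_Fe^{-\chi\circ\psi}$, with $\chi$ smooth, convex and increasing. This does not decrease these operators. If $\chi$ grows fast enough, then $f$ is globally $L^2$ and
\[
C:=\int_X\langle(A^{n,q}_F\otimes\mathrm{id}_E)^{-1}f,f\rangle_{h_F\otimes h}\,dV_\omega<+\infty.
\]

By Takayama's theorem \cite{Tak}, a weakly pseudoconvex manifold with a positive line bundle admits an injective holomorphic immersion $\Phi:X\to\mathbb{P}^{2n+1}$. Let $H$ be the preimage of a hyperplane that does not contain $\Phi(X)$. In the affine chart complementary to this hyperplane, $|\Phi|^2-\log(c-\psi)$ is a strictly plurisubharmonic exhaustion of $X_c\setminus H$. So $X_c\setminus H$ is Stein.

Now \eqref{est} gives $u_c$ with $\dbar u_c=f$ on $X_c\setminus H$ and $\|u_c\|^2\le C$. Since $h$ locally dominates a smooth metric, Proposition \ref{facts}$(c)$ extends the equation to $X_c$. Extend $u_c$ by zero and take a weak limit $u$ in $L^2_{n,q-1}(X,F\otimes E)$ along a sequence $c\to+\infty$. Weak convergence in this space implies convergence as currents, so $\dbar u=f$ on $X$.
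\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
The bundle $F=G\otimes\det G$ is Nakano semi-positive by the Demailly-Skoda theorem \cite{DS}. Let $S$ be a subspace of dimension $n-k+1$ on which $\theta_{\det G}>0$. For $0\neq\tau\otimes e\in S\otimes F_x$ we have
\[
\theta_F(\tau\otimes e)\geq\theta_{\det G}(\tau)\,|e|^2>0.
\]
Thus $F$ is $(k,1)$-positive, and Theorem \ref{A} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $j=n-p$. By Serre duality, we must show that every $u\in H^0(X,\Omega^j_X\otimes F^*\otimes E^*)$ is zero. We use Siu's $\partial\dbar$-Bochner method \cite{Siu}.

Let $\omega$ be a K\"ahler metric, and identify $\Omega_X^j$ with $K_X\otimes\Lambda^pT_X$. Define a Hermitian endomorphism $\Xi$ of $\Omega^j_X\otimes F^*$ by
\[
\langle\Xi v,v\rangle=-\sum_{|I|=p-1}\theta_{F^*}(v_I).
\]
Then $\Xi\geq0$ on $X$. Applying Proposition \ref{lin} to the kernel of $-\theta_{F^*}$ shows that $\Xi>0$ at one point, and hence on a non-empty open set $U$.

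Let $g$ be a smooth Nakano semi-negative metric on $E^*$ over some open set. Let $\{\ ,\ \}_g$, $D'$, $\Theta$ and $\theta$ refer to the metric $h_F^*\otimes g$. Since $u$ is holomorphic,
\[
\idd\bigl(i^{j^2}\{u,u\}_g\bigr)=i^{(j+1)^2}\{D'u,D'u\}_g-i^{j^2}\{i\Theta\wedge u,u\}_g.
\]
We multiply by $\omega_{p-1}:=\omega^{p-1}/(p-1)!$. The first term on the right is then non-negative. In orthonormal coordinates, $\omega_{p-1}$ is the sum of the forms $\prod_{l\in I}i\,dz_l\wedge d\overline{z}_l$ over $|I|=p-1$. So the second term becomes $-\sum_I\theta(u_I)\,dV_\omega$. Here $\theta$ is the sum of the contributions of $F^*$ and $E^*$, and the latter is non-positive. As $\omega$ is closed, we get
\begin{equation}\label{siu}
\idd\bigl(i^{j^2}\{u,u\}_g\wedge\omega_{p-1}\bigr)\geq\langle(\Xi\otimes\mathrm{id}_{E^*})u,u\rangle_{h_F^*\otimes g}\,dV_\omega.
\end{equation}

Both sides of \eqref{siu} are linear in $g$. By Proposition \ref{facts}$(b)$ and dominated convergence, \eqref{siu} holds for $g=h^*$ in the sense of currents, locally and therefore on $X$. The left-hand side has integral zero, because $X$ is compact. So the right-hand side vanishes almost everywhere. Since $h^*$ is positive definite almost everywhere, $u=0$ on $U$. Hence $u=0$ on $X$.
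\end{proof}

\begin{remark}
The proof uses only that $\Xi\geq0$ everywhere and $\Xi>0$ somewhere. This also holds if $F$ is dual $m$-positive with $m\geq\min\{n-p+1,r\}$, since each $v_I$ then has rank at most $m$. Together with the case $r=m=1$ of Theorem \ref{C}, this shows that the assumption on Lelong numbers can be dropped from both parts of \cite[Theorem 6.4]{Wat}.
\end{remark}

\section{Optimality of the rank bound}

In this section we prove Theorem \ref{D}. We begin by showing that the rank bound in Proposition \ref{lin} is sharp.

\begin{proposition}\label{sharp}
Let $q,m\geq1$, $\dim W=q+m$ and $\dim T=q(qm+1)$. There is a subspace $\cN\subset T\otimes W$ with $\cN_q\neq0$ that contains no non-zero tensor of rank at most $m$.
\end{proposition}

\begin{proof}
Let $R_e$ be the space of binary forms of degree $e$. Put $d=qm$ and identify $T^*$ with $R_d^{\oplus q}$.

We claim that a general linear map $\pi:R_{qd}\to W$ satisfies
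\begin{equation}\label{gen}
\dim\pi(gR_d)>m\qquad\text{for all } 0\neq g\in R_{(q-1)d}.
\end{equation}
Indeed, $\dim gR_d=d+1$. So for fixed $g$, the maps $\pi$ that have rank at most $m$ on $gR_d$ form a subvariety of codimension $q(d+1-m)$. The class of $g$ varies in a projective space of dimension $(q-1)d$, and
\[
q(d+1-m)-(q-1)d=q>0.
\]
This proves the claim.

Fix such a map $\pi$, and define $u\in\Lambda^qT\otimes W$ by
\[
u(\xi_1,\dots,\xi_q)=\pi\bigl(\det(\xi_1,\dots,\xi_q)\bigr),\qquad\xi_l\in R_d^{\oplus q}.
\]
These determinants span $R_{qd}$, so $u\neq0$. Let $\cN=\{\alpha\lrcorner\,u\mid\alpha\in\Lambda^{q-1}T^*\}$. Then $u\in\cN_q$.

By Laplace expansion, every element of $\cN$, viewed as a map $T^*\to W$, has the form
\[
(f_1,\dots,f_q)\longmapsto\pi(g_1f_1+\dots+g_qf_q),\qquad g_l\in R_{(q-1)d}.
\]
If it is non-zero, then some $g_l$ is non-zero, and its image contains $\pi(g_lR_d)$. By \eqref{gen} its rank exceeds $m$.
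\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Take $\cN$ as in Proposition \ref{sharp}, and let $\phi:T\otimes W\to B$ be the quotient by $\cN$. Fix inner products on $W$ and $B$. For $z\in T=\mathbb{C}^n$ define $\ell=\ell(z):W\to B$ by $\ell(z)w=\phi(z\otimes w)$.

On a ball where $\|\ell\|<1$, we give the trivial bundle $F$ with fiber $W$ the metric $H=\mathrm{id}-\ell^*\ell$. Let $v=\sum_j\partial/\partial z_j\otimes v_j$. Since $\sum_j(\partial_j\ell)v_j=\phi(v)$, the usual curvature formula gives
\begin{align*}
\theta_F(v)&=\sum_{j,l}\bigl\langle\bigl(-\partial_j\partial_{\overline{l}}H+\partial_{\overline{l}}H\,H^{-1}\partial_jH\bigr)v_j,v_l\bigr\rangle\\
&=|\phi(v)|^2+\bigl\langle H^{-1}\ell^*\phi(v),\ell^*\phi(v)\bigr\rangle.
\end{align*}
Thus $\theta_F\geq0$, with kernel $\cN$ at every point. In particular $F$ is $m$-positive. By \eqref{ker} we have $\ker A^{n,q}_F\cong\cN_q\neq0$ for every $\omega$.
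\end{proof}

\begin{remark}\label{ex}
Two classical examples show that Theorem \ref{A} itself is sharp when $m=1$ or $q=1$. We use the Fubini-Study metric on $\mathbb{P}^r$, $r\geq2$.

The tangent bundle is Nakano semi-positive and $1$-positive of rank $r$, while
\[
H^{r-1}(\mathbb{P}^r,K_{\mathbb{P}^r}\otimes T_{\mathbb{P}^r})=H^{r-1}(\mathbb{P}^r,\Omega^{r-1}_{\mathbb{P}^r})\neq0.
\]
Since $T_{\mathbb{P}^r}=G\otimes\det G$ for $G=T_{\mathbb{P}^r}(-1)$, Corollary \ref{B} is sharp as well.

For $F=\Omega^1_{\mathbb{P}^r}\otimes K_{\mathbb{P}^r}^{-1}$ we have $\theta_F(v)=r|v|^2-|\operatorname{tr}v|^2$, where $v$ is viewed as an endomorphism of the tangent space. This form is semi-positive, and its kernel is spanned by the identity. So $F$ is Nakano semi-positive and $(r-1)$-positive of rank $r$, while $H^1(\mathbb{P}^r,K_{\mathbb{P}^r}\otimes F)\neq0$.

For $q,m\geq2$ we do not know whether rank $q+m$ is attained by a compact example.
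\end{remark}

\end{document}
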